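\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}}\def\bfe{{\mathbf e}}\def\bfh{{\mathbf h}}
\def\bfk{{\mathbf k}}\def\bfu{{\mathbf u}}\def\bfv{{\mathbf v}}
\def\bfw{{\mathbf w}}\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}
\def\bfz{{\mathbf z}}\def\bfF{{\mathbf F}}
\def\zhat{{\widehat{\mathbf z}}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\bfxi{{\boldsymbol\xi}}
\def\calB{{\mathcal B}}\def\grS{{\mathfrak S}}\def\grM{{\mathfrak M}}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\meas}{meas}

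\begin{document}

\title[Bihomogeneous forms via convexity]{Bihomogeneous forms in many variables\\ via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schindler's asymptotic formula for the number of integer zeros of a system of bihomogeneous forms in boxes of unequal size. A single differencing step shows that a multilinear exponential sum with Gaussian weights is convex under the transfer of width from one variable to another. This replaces the counting of fractional parts, the shrinking lemma from the geometry of numbers, and the iteration of that lemma.
\end{abstract}

\maketitle

\section{Introduction}

Birch \cite{Birch} used the circle method to count the integer zeros of a system of forms in sufficiently many variables. For bihomogeneous systems, Schindler \cite{Sch14} showed that one differencing step can be saved, and that the two sets of variables may range over boxes of different sizes. Her theorem underlies the proof of Manin's conjecture for smooth biprojective hypersurfaces of large dimension \cite{Sch16}. The purpose of this paper is to prove it more simply.

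We begin with the setting. Let $n_1,n_2,d_1,d_2,R$ be positive integers, and put $n=n_1+n_2$ and $d=d_1+d_2$. Let $\bfF=(F_1,\ldots,F_R)$ consist of polynomials with integer coefficients which are homogeneous of degree $d_1$ in $\bfx=(x_1,\ldots,x_{n_1})$ and of degree $d_2$ in $\bfy=(y_1,\ldots,y_{n_2})$. Fix boxes $\calB_1\subset\R^{n_1}$ and $\calB_2\subset\R^{n_2}$, that is, products of intervals of length at most $1$, and set
\[
N(P_1,P_2)=\#\{(\bfx;\bfy)\in\Z^n:\ \bfx\in P_1\calB_1,\ \bfy\in P_2\calB_2,\ \bfF(\bfx;\bfy)=0\}.
\]
Let $V_1^*$ and $V_2^*$ be the subvarieties of $\A^n_\C$ on which the matrices $(\partial F_i/\partial x_j)$ and $(\partial F_i/\partial y_j)$, respectively, have rank less than $R$. Define $K$ by
\[
2^{d-2}K=\min\{n-\dim V_1^*,\ n-\dim V_2^*\}.
\]

\begin{theorem}[Schindler]\label{thm}
Let $P_1\ge P_2\ge2$ and $b=\log P_1/\log P_2$. Suppose that
\begin{equation}\label{hyp}
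K>\max\{R(R+1)(d-1),\ R(bd_1+d_2)\}.
\end{equation}
Then there is a $\delta>0$, depending only on $b,K,R,d_1,d_2$, such that
\[
N(P_1,P_2)=\sigma P_1^{n_1-Rd_1}P_2^{n_2-Rd_2}+O\bigl(P_1^{n_1-Rd_1-\delta}P_2^{n_2-Rd_2}\bigr).
\]
Here $\sigma=\grS J$, where the singular series $\grS$ and the singular integral $J$ are defined in \eqref{SJ} and converge absolutely. One has $\sigma>0$ provided that

{\rm i)} the system $\bfF$ has a non-singular zero over $\Q_p$ for every prime $p$, and

{\rm ii)} it has a non-singular real zero in the interior of $\calB_1\times\calB_2$.
\end{theorem}

This is \cite[Theorem 1.1]{Sch14} without the assumptions $n_1,n_2>R$ and $\dim\{\bfF=0\}=n-R$, which we do not use. The requirement there that the real zero lie in the box has to be read as in ii). Indeed, for the form $x_1y_1+x_2y_2+x_3y_3$ and $\calB_1=\calB_2=[0,1]^3$ one has $K=3$ and $N(P_1,P_1)\ll P_1^3$. Thus $\sigma=0$, although there are non-singular zeros on the boundary.

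After Weyl differencing, the proof in \cite{Sch14} passes through three stages. The exponential sum is bounded by the number of solutions of some diophantine inequalities, by sorting fractional parts as in \cite{Dav59}. Davenport's shrinking lemma \cite[Lemma 12.6]{Dav05} is extended to non-symmetric matrices, by a case analysis of the successive minima of two dual lattices. This extension is then applied to each vector of variables in turn, with two possible outcomes each time. The same lattice lemma is used in the recent work of Flores Galiote and Yeon \cite{FY}.

The closest earlier simplification known to us is Bernert's elementary proof of the shrinking lemma for symmetric matrices \cite[\S6]{Ber}, which uses linear algebra modulo an auxiliary prime. It addresses the second stage, and leaves the other two in place. In other directions, Hochfilzer \cite{Hoc} reduces the number of variables for large systems of bidegree $(1,1)$ or $(2,1)$. Diao and Wurzinger \cite{DW} do so for a single homogeneous form, using dilated differences and Deligne's estimates.

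Our proof has none of the three stages. For a real bilinear form $A$, let $\Theta(A;k,l)$ be the sum of $e(A(\bfx,\bfy))$ against Gaussian densities of widths $2^{k/2}$ and $2^{l/2}$. If one squares this sum and differences in both variables at once, the result factorises, and one finds that
\[
\Theta(A;k,l)^2\le\Theta(A;k+1,l-1)\,\Theta(A;k-1,l+1).
\]
The same computation removes the linear terms left over from Weyl differencing. It follows that a multilinear sum, viewed as a function on a simplex of logarithmic widths, is largest at a vertex. At a vertex all variables but one are short, and this is exactly the situation that the shrinking lemma was designed to produce. We also state Weyl's inequality as one pointwise bound. A single convergent integral then controls the minor arcs, the singular series and the singular integral.

The convexity argument of section 3 is the part that we believe to be new. The Gaussian identity \eqref{par} behind it is classical. Regev and Stephens-Davidowitz \cite{RS} derive inequalities for Gaussian sums over lattices from that identity. Gaussian weights also appear, together with successive minima, in the work of Buterus, G\"otze, Hille and Margulis \cite{BGHM} on quadratic forms. Differencing separately in $\bfx$ and $\bfy$ comes from \cite{Sch14}, where the suggestion is credited to Wooley. The division into cases by rank in section 4, the restriction to the diagonal, and the use of Weyl's inequality to bound the local factors are due to Birch \cite{Birch}. The major arc approximation and the positivity arguments are standard, and we include their proofs.

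Throughout we put $P=P_1^{d_1}P_2^{d_2}$ and $e(x)=e^{2\pi ix}$. For $\bfxi\in\R^m$, we write $|\bfxi|$ for the Euclidean norm and $\|\bfxi\|$ for the distance from $\bfxi$ to $\Z^m$. Summation variables are integer vectors, and a linear form is identified with its vector of coefficients. Estimates involving $\eps$ hold for every sufficiently small $\eps>0$. Implied constants may depend on $\bfF$, the boxes and $\eps$.

Section 2 reduces the exponential sum to bilinear sums, and section 3 proves the convexity lemma. We deduce Weyl's inequality in section 4, apply the circle method in section 5, and complete the proof of Theorem \ref{thm} in section 6.

\section{Exponential sums}

For $\bfalp\in\R^R$ we consider the normalised sum
\[
S(\bfalp)=P_1^{-n_1}P_2^{-n_2}\sum_{\bfx\in P_1\calB_1}\sum_{\bfy\in P_2\calB_2}e(\bfalp\cdot\bfF(\bfx;\bfy)),
\]
which is $O(1)$. We shall estimate it by means of the Gaussian densities
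\[
g_k(\bfz)=2^{-km/2}\exp(-\pi2^{-k}|\bfz|^2)\qquad(k\in\Z,\ \bfz\in\R^m),
\]
where the dimension $m$ is read off from the argument. The parallelogram law gives
\begin{equation}\label{par}
g_k(\bfz+\bfh)g_k(\bfz)=g_{k+1}(\bfh)g_{k-1}(\bfz+\bfh/2).
\end{equation}
For $\bfu,\bfxi\in\R^m$, Poisson summation gives
\[
\sum_{\bfz}g_k(\bfz-\bfu)e(\bfxi\cdot\bfz)=\sum_{\bfw}e(\bfu\cdot(\bfxi-\bfw))\exp(-\pi2^k|\bfxi-\bfw|^2).
\]
Let $G_k(\bfxi)$ be the value of this expression at $\bfu=0$. In that case all terms on the right are positive, so $G_k(\bfxi)>0$ and
\begin{equation}\label{centre}
\Bigl|\sum_{\bfz}g_k(\bfz-\bfu)e(\bfxi\cdot\bfz)\Bigr|\le G_k(\bfxi).
\end{equation}
For $k\ge0$ we have $\pi2^k|\bfxi-\bfw|^2\ge2^k\|\bfxi\|^2+|\bfxi-\bfw|^2$, whence
\begin{equation}\label{decay}
G_k(\bfxi)\ll\exp(-2^k\|\bfxi\|^2)\qquad(k\ge0).
\end{equation}
In particular, for $k\ge0$ every translate of $g_k$ has total mass $O(1)$ on $\Z^m$.

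For a real polynomial $f(\bfx,\bfy)$, put
\[
E_{k,l}(f)=\sup_{\bfu,\bfv,\lambda}\Bigl|\sum_{\bfx,\bfy}g_k(\bfx-\bfu)g_l(\bfy-\bfv)e\bigl(f(\bfx,\bfy)+\lambda(\bfx,\bfy)\bigr)\Bigr|,
\]
where $\bfu,\bfv$ run over real vectors and $\lambda$ over real polynomials of total degree at most $1$. Assume that $P_1\ge P_2\ge2^d$, and define integers $k\ge l\ge2d$ by $2^k\le P_1^2<2^{k+1}$ and $2^l\le P_2^2<2^{l+1}$.

We first replace the boxes by Gaussians. Let
\[
w(\bfxi)=\sum_{\bfx\in P_1\calB_1}\frac{e(-\bfxi\cdot\bfx)}{P_1^{n_1}g_k(\bfx)}.
\]
For $\bfx\in\Z^{n_1}$, the expression $g_k(\bfx)\int_{[0,1]^{n_1}}w(\bfxi)e(\bfxi\cdot\bfx)\d\bfxi$ equals $P_1^{-n_1}$ if $\bfx\in P_1\calB_1$, and vanishes otherwise. Now $w$ is a product of one-dimensional sums, whose coefficients $2^{k/2}P_1^{-1}\exp(\pi2^{-k}x_j^2)$ have size and total variation $O(1)$ in the range of summation. By partial summation $w(\bfxi)\ll\prod_j\min(P_1,\|\xi_j\|^{-1})$, and so $\int_{[0,1]^{n_1}}|w|\ll P^\eps$. Doing the same for $\bfy$, we obtain
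\[
|S(\bfalp)|\ll P^\eps E_{k,l}(\bfalp\cdot\bfF).
\]

Next we difference. In the sum defining $E_{k,l}(f)$, apply Cauchy's inequality to the sum over $\bfy$, expand the square of the sum over $\bfx$ by \eqref{par}, and move the sum over $\bfy$ back inside. This yields
\[
E_{k,l}(f)^2\ll\sum_{\bfh}g_{k+1}(\bfh)\,E_{k-1,l}\bigl(f(\bfx+\bfh,\bfy)-f(\bfx,\bfy)\bigr).
\]
This holds for any non-negative indices, as does its analogue with the roles of $\bfx$ and $\bfy$ exchanged. We use it $d_1-1$ times in $\bfx$, with shifts $\bfz_1,\ldots,\bfz_{d_1-1}$, and $d_2-1$ times in $\bfy$, with shifts $\bfz_{d_1+1},\ldots,\bfz_{d-1}$. At each step, Cauchy's inequality moves the square inside the sum over the earlier shifts. All indices that occur stay within $d$ of $k$ or of $l$, respectively.

To describe the outcome, introduce the multilinear forms
\[
\Gamma_i(\bfz_1,\ldots,\bfz_d)=\prod_{j\le d_1}(\bfz_j\cdot\nabla_\bfx)\prod_{j>d_1}(\bfz_j\cdot\nabla_\bfy)\,F_i,
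\]
which have integer coefficients, and put $\Gamma=\sum_i\alpha_i\Gamma_i$. The differenced phase has degree at most $1$ in each of $\bfx$ and $\bfy$, and its bilinear part is
\[
A_\bfz(\bfx,\bfy)=\Gamma(\bfz_1,\ldots,\bfz_{d_1-1},\bfx,\bfz_{d_1+1},\ldots,\bfz_{d-1},\bfy).
\]
Its other terms can be absorbed into $\lambda$. We record what has been proved.

\begin{lemma}\label{diff}
Let $P_1\ge P_2\ge2^d$. There are integers $k_1,\ldots,k_d$, with $2^{k_j/2}\asymp P_1$ for $j\le d_1$ and $2^{k_j/2}\asymp P_2$ for $j>d_1$, such that
\[
|S(\bfalp)|^{2^{d-2}}\ll P^\eps\sum_{(\bfz_j)_{j\ne d_1,d}}\Bigl(\prod_{j\ne d_1,d}g_{k_j}(\bfz_j)\Bigr)E_{k_{d_1},k_d}(A_\bfz).
\]
When $d=2$, the sum consists of the single term $E_{k_1,k_2}(\Gamma)$.
\end{lemma}

\section{A convexity lemma}

For a real multilinear form $T(\bfz_1,\ldots,\bfz_d)$ and $\bfk\in\Z^d$, define
\[
\Theta(T;\bfk)=\sum_{\bfz_1,\ldots,\bfz_d}g_{k_1}(\bfz_1)\cdots g_{k_d}(\bfz_d)\,e(T(\bfz_1,\ldots,\bfz_d)).
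\]
The sum over any one $\bfz_j$ is a value of $G_{k_j}$, so $\Theta(T;\bfk)$ is positive. For a bilinear form $A$, the two orders of summation give
\begin{equation}\label{two}
\Theta(A;k,l)=\sum_\bfx g_k(\bfx)G_l(A(\bfx,\cdot))=\sum_\bfy g_l(\bfy)G_k(A(\cdot,\bfy)).
\end{equation}

\begin{lemma}\label{convex}
For every real bilinear form $A$ and all integers $k,l$, one has
\[
E_{k,l}(A)^2\le\Theta(A;k+1,l-1)\,\Theta(A;k-1,l+1).
\]
In particular,
\begin{equation}\label{mid}
\Theta(A;k,l)\le E_{k,l}(A)\le\tfrac12\Theta(A;k+1,l-1)+\tfrac12\Theta(A;k-1,l+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be one of the sums in the definition of $E_{k,l}(A)$, with phase $f=A+\lambda$. We have
\[
f(\bfx+\bfh,\bfy+\bfh')-f(\bfx,\bfy)=A(\bfh,\bfy)+A(\bfx,\bfh')+\psi(\bfh,\bfh'),
\]
where $\psi$ does not involve $\bfx$ or $\bfy$. Hence \eqref{par} gives
\begin{align*}
|U|^2=\sum_{\bfh,\bfh'}g_{k+1}(\bfh)g_{l+1}(\bfh')e(\psi(\bfh,\bfh'))
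&\Bigl(\sum_\bfy g_{l-1}(\bfy-\bfv+\bfh'/2)e(A(\bfh,\bfy))\Bigr)\\
\times&\Bigl(\sum_\bfx g_{k-1}(\bfx-\bfu+\bfh/2)e(A(\bfx,\bfh'))\Bigr).
\end{align*}
Applying \eqref{centre} to the two inner sums, we get
\[
|U|^2\le\Bigl(\sum_{\bfh}g_{k+1}(\bfh)G_{l-1}(A(\bfh,\cdot))\Bigr)\Bigl(\sum_{\bfh'}g_{l+1}(\bfh')G_{k-1}(A(\cdot,\bfh'))\Bigr).
\]
By \eqref{two}, this proves the first assertion. The second follows from the definition of $E_{k,l}$ and the inequality of the arithmetic and geometric means.
\end{proof}

We now draw the consequence for multilinear forms. Write $\bfe_1,\ldots,\bfe_d$ for the standard basis of $\Z^d$.

\begin{lemma}\label{vertex}
Let $s,t$ be integers with $s\ge dt$. On the simplex
\[
\Delta=\{\bfk\in\Z^d:\ k_1,\ldots,k_d\ge t,\ \ k_1+\cdots+k_d=s\},
\]
the function $\Theta(T;\cdot)$ attains its maximum at a point with at most one coordinate different from $t$.
\end{lemma}

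\begin{proof}
Let $\bfk$ be the lexicographically largest point of $\Delta$ at which the maximum is attained, and suppose that $k_i,k_j>t$ for some $i<j$. Apply \eqref{mid} to $T$ as a bilinear form in $\bfz_i,\bfz_j$, and sum over the other vectors with their weights. This gives
\[
\Theta(T;\bfk)\le\tfrac12\Theta(T;\bfk+\bfe_i-\bfe_j)+\tfrac12\Theta(T;\bfk-\bfe_i+\bfe_j).
\]
Both points on the right lie in $\Delta$, so the maximum is attained at both. The first is lexicographically larger than $\bfk$, a contradiction.
\end{proof}

\section{A form of Weyl's inequality}

We measure how well $\bfalp$ can be approximated by rationals through the height
\[
H(\bfalp)=\min_{q\in\Z,\ q\ge1}\max\{q,\ P\|q\bfalp\|\}.
\]
Let $c\in(0,1]$ be a constant, to be chosen in terms of $\bfF$ alone, and put
\[
L=c\min\{P_2,\ H(\bfalp)^{1/(R(d-1))}\}.
\]
We shall show that $S(\bfalp)\ll P^\eps L^{-K}$. Since $S(\bfalp)\ll1$, we may assume that $L$, and hence $P_2$, is large in terms of $\eps$ and $d$.

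Take $\bfk$ as in Lemma \ref{diff}, and define $t\in\Z$ by $2^t\le L^{2-2\eps}<2^{t+1}$. Then $0\le t<k_j$ for every $j$. The integer $r=k_1+\cdots+k_d-(d-1)t$ is positive, and
\begin{equation}\label{long}
2^{r/2}\gg PL^{-(d-1)(1-\eps)}\ge PL^{-(d-1)+\eps}.
\end{equation}
Inserting \eqref{mid} into Lemma \ref{diff}, we find that
\[
|S(\bfalp)|^{2^{d-2}}\ll P^\eps\max_{\pm}\Theta\bigl(\Gamma;\bfk\pm(\bfe_{d_1}-\bfe_d)\bigr).
\]
By Lemma \ref{vertex}, this maximum is at most $\Theta(\Gamma;t,\ldots,t,r,t,\ldots,t)$, with $r$ in some position $j$. Collect the vectors other than $\bfz_j$ into one vector $\zhat\in\Z^D$. Let $M(\zhat)$ be the matrix whose $i$th row is the linear form $\bfz_j\mapsto\Gamma_i(\bfz_1,\ldots,\bfz_d)$. Its entries are integral forms of degree $d-1$ in $\zhat$. Regarding $\bfalp$ as a row vector and summing over $\bfz_j$, we arrive at
\begin{equation}\label{short}
|S(\bfalp)|^{2^{d-2}}\ll P^\eps\sum_{\zhat\in\Z^D}g_t(\zhat)\,G_r(\bfalp M(\zhat)).
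\end{equation}
We divide this sum into three parts, recalling that $G_r\ll1$.

\smallskip
i) \emph{Terms with $|\zhat|>L$.} Here $g_t(\zhat)\ll\exp(-L^{2\eps})g_{t+1}(\zhat)$, so these terms contribute $O(\exp(-L^{2\eps}))$.

\smallskip
ii) \emph{Terms with $|\zhat|\le L$ and $\rank M(\zhat)=R$.} Let $M_0$ be an invertible $R\times R$ submatrix of $M(\zhat)$, and let $q=|\det M_0|$. Then $1\le q\ll L^{R(d-1)}$, and we choose $c$ so small that this forces $q<H(\bfalp)$. The definition of $H$ now gives $P\|q\bfalp\|\ge H(\bfalp)\ge L^{R(d-1)}$. On the other hand, $q\bfalp=\pm(\bfalp M_0)\operatorname{adj}M_0$, and the adjugate has integer entries of size $O(L^{(R-1)(d-1)})$. Therefore
\[
\|\bfalp M(\zhat)\|\ge\|\bfalp M_0\|\gg L^{-(R-1)(d-1)}\|q\bfalp\|\ge L^{d-1}P^{-1}.
\]
By \eqref{long} we have $2^r\|\bfalp M(\zhat)\|^2\gg L^{2\eps}$. So by \eqref{decay} these terms contribute $O(\exp(-L^{\eps}))$.

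\smallskip
iii) \emph{Terms with $|\zhat|\le L$ and $\rank M(\zhat)<R$.} Let $Z\subset\A_\C^D$ be the variety defined by the rank condition, and let $Z'$ be its preimage in the space of all $(\bfz_1,\ldots,\bfz_d)$. Consider the $n$-dimensional diagonal
\[
\bfz_1=\cdots=\bfz_{d_1}=\bfx,\qquad\bfz_{d_1+1}=\cdots=\bfz_d=\bfy.
\]
On it, $M$ is a non-zero constant multiple of the Jacobian matrix of $\bfF$ with respect to $\bfx$ if $j\le d_1$, and with respect to $\bfy$ if $j>d_1$. So $Z'$ meets the diagonal in a copy of $V_i^*$, for $i=1$ or $2$. Since $Z'$ is a cone, each of its irreducible components contains the origin and thus meets the diagonal. When two irreducible subvarieties of affine space meet, the codimension of their intersection is at most the sum of their codimensions \cite[Proposition I.7.1]{Har}. Hence
\[
\codim Z=\codim Z'\ge n-\dim V_i^*\ge2^{d-2}K.
\]
By Noether normalisation over $\Q$, some linear map $Z\to\A^{\dim Z}$ with integer coefficients has fibres of bounded cardinality. Thus $Z$ has $O(L^{\dim Z})$ integer points with $|\zhat|\le L$, and their contribution is
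\[
\ll2^{-tD/2}L^{D-2^{d-2}K}\ll L^{D\eps-2^{d-2}K}.
\]

\smallskip
Insert the three bounds into \eqref{short}. As $L\le P$ and $\eps$ is arbitrary, we obtain $S(\bfalp)\ll P^\eps L^{-K}$. The hypothesis \eqref{hyp} has not been used, so we have the following result.

\begin{lemma}\label{weyl}
Put $\kappa=K/(R(d-1))$. For all $P_1\ge P_2\ge2$ and all $\bfalp\in\R^R$, one has
\[
|S(\bfalp)|\ll P^\eps\bigl(P_2^{-K}+H(\bfalp)^{-\kappa}\bigr).
\]
\end{lemma}

\section{Circle method}

In this section we assume only the first half of \eqref{hyp}, which says that $\kappa>R+1$. With $\T=\R/\Z$, orthogonality gives
\begin{equation}\label{orth}
N(P_1,P_2)=P_1^{n_1}P_2^{n_2}\int_{\T^R}S(\bfalp)\d\bfalp.
\end{equation}
For $Q\ge1$, the major arcs are $\grM(Q)=\{\bfalp\in\T^R:H(\bfalp)\le Q\}$.

To parametrise them, let $\Omega$ be the set of triples $\omega=(q,\bfa,\bfbet)$, where $q$ is a positive integer, $\bfa\in\{0,\ldots,q-1\}^R$ satisfies $\gcd(q,\bfa)=1$, and $\bfbet\in\R^R$. We give $\Omega$ the counting measure in $(q,\bfa)$ and Lebesgue measure in $\bfbet$, and put
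\[
\bfalp(\omega)=\bfa/q+\bfbet/P\in\T^R,\qquad h(\omega)=q\max\{1,|\bfbet|\},\qquad\Omega(Q)=\{\omega:h(\omega)\le Q\}.
\]
Then $\meas\Omega(Q)\ll\sum_{q\le Q}q^R(Q/q)^R\le Q^{R+1}$. Summing over dyadic ranges of $h$, we see that for each fixed $s>R+1$,
\begin{equation}\label{tail}
\int_{\Omega\setminus\Omega(Q)}h(\omega)^{-s}\d\omega\ll_s Q^{R+1-s}.
\end{equation}

Reducing a fraction to lowest terms can only decrease the quantity minimised in the definition of $H$. Therefore
\begin{equation}\label{Hh}
H(\bfalp)=\min\{h(\omega):\bfalp(\omega)=\bfalp\},
\end{equation}
and $\omega\mapsto\bfalp(\omega)$ maps $\Omega(Q)$ onto $\grM(Q)$. This map is injective on $\Omega(Q)$ when $2Q^2<P$. Indeed, if two triples have the same image, then
\[
\|\bfa/q-\bfa'/q'\|\le\frac{Q}{qP}+\frac{Q}{q'P}<\frac1{qq'}.
\]
So $(q,\bfa)=(q',\bfa')$, and then $\bfbet=\bfbet'$ because $|\bfbet-\bfbet'|\le2Q<P$. In particular,
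\begin{equation}\label{exact}
H(\bfalp(\omega))=h(\omega)\qquad\text{whenever }2h(\omega)^2<P.
\end{equation}

We deal with the minor arcs first.

\begin{lemma}\label{minor}
For $Q\ge1$ one has
\[
\int_{\T^R\setminus\grM(Q)}|S(\bfalp)|\d\bfalp\ll P^\eps\bigl(P_2^{-K}+P^{-R}Q^{R+1-\kappa}\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{Hh}, the integral of $H^{-\kappa}$ over $\T^R\setminus\grM(Q)$ is at most $P^{-R}$ times the integral of $h^{-\kappa}$ over $\Omega\setminus\Omega(Q)$. Now apply Lemma \ref{weyl} and \eqref{tail}.
\end{proof}

On the major arcs we compare $S$ with $W(\omega)=q^{-n}S_{\bfa,q}I(\bfbet)$, where
\[
S_{\bfa,q}=\sum_{\bfx,\bfy\bmod q}e(\bfa\cdot\bfF(\bfx;\bfy)/q),\qquad
I(\bfbet)=\int_{\calB_1\times\calB_2}e(\bfbet\cdot\bfF(\bfu;\bfv))\d\bfu\d\bfv.
\]

\begin{lemma}\label{major}
For all $P_1\ge P_2\ge2$ and $\omega\in\Omega$, one has
\[
S(\bfalp(\omega))=W(\omega)+O(h(\omega)/P_2).
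\]
\end{lemma}

\begin{proof}
Both $S$ and $W$ are bounded, so we may assume that $q\le P_2$. By bihomogeneity,
\[
e(\bfalp(\omega)\cdot\bfF(\bfx;\bfy))=e(\bfa\cdot\bfF(\bfx;\bfy)/q)\,e(\bfbet\cdot\bfF(\bfx/P_1;\bfy/P_2)).
\]
Let $(\bfx;\bfy)$ run over one residue class modulo $q$. The first factor is then constant. The points $(\bfx/P_1;\bfy/P_2)$ form a grid whose cells have volume $q^nP_1^{-n_1}P_2^{-n_2}$ and diameter $O(q/P_2)$. The corresponding Riemann sum for $I(\bfbet)$ has an error $O(q|\bfbet|/P_2)$ from the cells inside $\calB_1\times\calB_2$, and $O(q/P_2)$ from those meeting its boundary. Multiply by $q^{-n}e(\bfa\cdot\bfF(\bfx;\bfy)/q)$ and sum over the $q^n$ classes.
\end{proof}

The singular series and the singular integral are
\begin{equation}\label{SJ}
\grS=\sum_{q=1}^\infty\ \sum_{\substack{\bfa\bmod q\\ \gcd(q,\bfa)=1}}q^{-n}S_{\bfa,q},\qquad J=\int_{\R^R}I(\bfbet)\d\bfbet.
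\end{equation}
We treat them together.

\begin{lemma}\label{local}
Both $\grS$ and $J$ converge absolutely, and for $Q\ge1$ one has
\[
\int_{\Omega(Q)}W(\omega)\d\omega=\grS J+O(Q^{R+1-\kappa+\eps}).
\]
\end{lemma}

\begin{proof}
The quantities $W(\omega)$ and $h(\omega)$ do not depend on $P_1$ or $P_2$. Given $\omega$, we may therefore apply Lemmas \ref{weyl} and \ref{major} with $P_1=P_2=2h(\omega)^{\kappa+1}$. Since \eqref{exact} applies and $K\ge\kappa$, this gives
\[
W(\omega)\ll h(\omega)^{-\kappa+\eps}.
\]
Taking $q=1$, we see that $I(\bfbet)\ll\max\{1,|\bfbet|\}^{-\kappa+\eps}$. Taking $\bfbet=0$, with unit cubes as the boxes, we see that $q^{-n}S_{\bfa,q}\ll q^{-\kappa+\eps}$. As $\kappa>R+1$, both $\grS$ and $J$ converge absolutely, and $\int_\Omega W=\grS J$. The error term comes from \eqref{tail}.
\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $Q=P_2^{1/(\kappa+1)}$. Since $\kappa>2$, we have $2Q^2<P_2^2\le P$, so $\Omega(Q)$ parametrises $\grM(Q)$ bijectively. By Lemmas \ref{major} and \ref{local},
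\[
P^R\int_{\grM(Q)}S(\bfalp)\d\bfalp=\int_{\Omega(Q)}W(\omega)\d\omega+O(Q^{R+2}/P_2)=\grS J+O(Q^{R+1-\kappa+\eps}).
\]
Combine this with \eqref{orth} and Lemma \ref{minor}, and note that $P=P_2^{bd_1+d_2}$. We obtain
\[
N(P_1,P_2)=P_1^{n_1}P_2^{n_2}P^{-R}\bigl(\grS J+O(P^\eps P_2^{-\eta})\bigr),
\]
where
\[
\eta=\min\Bigl\{\frac{\kappa-R-1}{\kappa+1},\ K-R(bd_1+d_2)\Bigr\}
\]
is positive by \eqref{hyp}. Since $P\le P_1^d$ and $P_2=P_1^{1/b}$, the asymptotic formula holds for any $\delta<\eta/b$.

Next assume i). Let $\nu(m)$ be the number of zeros of $\bfF$ modulo $m$. By orthogonality, the terms of $\grS$ with $q\mid m$ sum to $m^{R-n}\nu(m)$. Since $\nu$ is multiplicative, M\"obius inversion shows that the $q$th term of $\grS$ is multiplicative in $q$. Hence $\grS$ is the absolutely convergent product of the factors
\[
\grS_p=\lim_{l\to\infty}p^{l(R-n)}\nu(p^l),
\]
and it suffices to show that each of them is positive. By homogeneity, $\bfF$ has a non-singular zero in $\Z_p^n$. At this zero some $R\times R$ minor of the Jacobian matrix has finite valuation $\gamma$. Change the $n-R$ coordinates outside the columns of this minor by arbitrary multiples of $p^{2\gamma+1}$. Then $\bfF$ remains zero modulo $p^{2\gamma+1}$ and the minor keeps its valuation. By Hensel's lemma, the other $R$ coordinates can be adjusted to give a zero in $\Z_p^n$. Thus $\nu(p^l)\ge p^{(l-2\gamma-1)(n-R)}$ for $l>2\gamma$, and so $\grS_p>0$. This proves that $\grS>0$.

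Finally assume ii). Let $\mu$ be the image under $\bfF$ of Lebesgue measure on $\calB_1\times\calB_2$. Its Fourier transform is $I$, which is integrable by Lemma \ref{local}. By Fourier inversion, $\mu$ has a continuous density whose value at the origin is $J$. Therefore
\[
J=\lim_{\tau\to0^+}(2\tau)^{-R}\mu([-\tau,\tau]^R).
\]
On a neighbourhood of the given real zero inside the box, the functions $F_1,\ldots,F_R$ and $n-R$ of the coordinates form a smooth chart, by the inverse function theorem. Hence $\mu([-\tau,\tau]^R)\gg\tau^R$ for small $\tau$, and $J>0$. Under i) and ii) we therefore have $\sigma=\grS J>0$.
\end{proof}

\end{document}
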